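\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}

\begin{document}

\title{Quantum Markov Semigroups\\
(Measurable and Continuous Product Systems)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Muhly and Solel proved that the product system of a quantum Markov semigroup is measurable. We show that it is strongly continuous, and we prove the converse of their theorem: every nondegenerate measurable product system of $W^*$-correspondences comes from a quantum Markov semigroup. The converse holds on a prescribed von Neumann algebra if and only if that algebra is properly infinite. Measurability, in the sense of Muhly and Solel, requires only that multiplication be Borel in each variable separately. Their question whether it must then be jointly Borel is shown to be independent of ZFC.
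\end{abstract}

\section{Introduction}

Let $N$ be a von Neumann algebra on a separable Hilbert space. A \emph{quantum Markov semigroup} on $N$ consists of normal completely positive contractions $\Theta_t$, $t\geq 0$, with $\Theta_0=\mathrm{id}$ and $\Theta_{s+t}=\Theta_s\Theta_t$, whose orbits are ultraweakly continuous. It is an \emph{$E$-semigroup} if the maps are endomorphisms, and an \emph{$E_0$-semigroup} if they are also unital. Muhly and Solel \cite{MS02} attached to $\Theta$ a product system $E=\{E(t)\}_{t\geq0}$ of $W^*$-correspondences over $M=N'$, together with a covariant representation $T$ such that
\begin{equation}\label{theta}
\Theta_t(b)=\tilde T_t(I_{E(t)}\otimes b)\tilde T_t^*,\qquad b\in N.
\end{equation}
A dual construction is due to Bhat and Skeide \cite{BS00}. The main theorem of \cite{MS07} says that $E$ is \emph{measurable}: it has a Borel structure in which multiplication by any fixed element, on either side, is a Borel operation.

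Our objective is to strengthen this theorem and turn it into a characterization. Call $E$ \emph{nondegenerate} if no nonzero element of $M$ annihilates all the $E(t)$, $t>0$, from the left, and none does so from the right. In Theorem \ref{main} we prove that the following properties of a product system are equivalent:
\begin{itemize}
\item it comes from a quantum Markov semigroup;
\item it is nondegenerate and has a measurable structure;
\item it has a strongly continuous structure in the sense of Skeide.
\end{itemize}
No fullness or faithfulness is assumed, and $M$ may have any center. For a given $\Theta$, the continuous structure can be chosen so that $T$ is strongly continuous (Theorem \ref{qms}).

For Hilbert spaces with jointly Borel multiplication, the existence of a semigroup is Arveson's theorem \cite{Arv90}; see also \cite{L09,S06,Su24}. Skeide \cite{S16} constructed an $E_0$-semigroup for each strongly continuous, strongly full product system of von Neumann correspondences, and he showed that the dual system is strongly continuous when the given one is also faithful. In \cite[Theorem 1.3]{S23} he deduced that the intertwiner system of a \emph{faithful} $E_0$-semigroup has enough strongly continuous sections. The nonfaithful case is left open in \cite[Remark 1.5]{S23}, where the direct integral of the fibres is proposed as the tool. We settle that case on separable Hilbert spaces. (Skeide's results need no separability.)

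The chief difficulty in the converse is that multiplication is only separately Borel. The regular representation of $E$ on the direct integral of its fibres is still defined, but Fubini's theorem no longer shows that it is measurable, and under the continuum hypothesis it can fail to be. We prove that the associated semigroup of endomorphisms is continuous nevertheless (Theorem \ref{auto}). For one-dimensional Hilbert spaces this is close to Laczkovich's theorem on functions with measurable differences \cite{La80}, and our averaging over translations is modeled on his argument.

We then consider two questions that the characterization raises. The first is on which algebras the semigroup can be made to act. Theorem \ref{range} shows that all nondegenerate measurable product systems over $N'$ come from semigroups on $N$ itself exactly when $N$ is properly infinite. For matrix algebras the obstruction was known from Arveson's work on bounded generators \cite{Arv99}; the new case is type II$_1$.

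The second question is whether the \emph{given} Borel structure comes from a semigroup. This happens exactly when multiplication is jointly Borel. Whether joint measurability is automatic was asked in \cite[Remark 4.3(3)]{MS07}, and Theorem \ref{indep} shows that ZFC does not decide it. The proof was suggested by work on the difference property for Borel functions. That property fails under the continuum hypothesis, because of a set of Sierpi\'nski \cite{Si32}, and Fujita and M\'atrai \cite{FM10} proved it from an atomlessly measurable cardinal. We need no large cardinal.
\bigskip

\noindent\textbf{Conventions and Notation}

As in the measurable theory of \cite{MS07}, von Neumann algebras have separable preduals and are represented on separable Hilbert spaces. Unless we say otherwise, $M$ acts faithfully on $H$ and $N=M'$. Inner products are linear in the second variable.

Borel fields of Hilbert spaces are understood as in \cite{Dix}, but with no null sets. A \emph{fundamental sequence} is a sequence of Borel sections that is total in every fibre. It determines the Borel structure, and a field of operators is Borel as soon as it carries a fundamental sequence to Borel sections. An expression such as $\zeta(s,t)\in H_{s+t}$ is called Borel if it is a Borel section of the pulled back field.

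\section{Product Systems, their Representations and their Borel Structures}

This section fixes notation and sharpens the theorem of Muhly and Solel to the form in which we use it. Let $E$ be a product system over $M$ \cite[Definition 3.2]{MS07}. We write $\eta\eta'\in E(s+t)$ for the product of $\eta\in E(s)$ and $\eta'\in E(t)$.

Put $H_t=E(t)\otimes H$, so that $H_0=H$ and $H_{s+t}=E(s)\otimes H_t$. The left action gives a normal representation $\pi_t$ of $M$ on $H_t$, and we set $B_t=\pi_t(M)'$. An $M$-linear operator $X:H_r\to H_{r'}$ gives an $M$-linear operator $I_t\otimes X:H_{t+r}\to H_{t+r'}$, where $I_t=I_{E(t)}$. The map $X\mapsto I_t\otimes X$ is normal, it preserves products and adjoints, and $I_s\otimes(I_t\otimes X)=I_{s+t}\otimes X$. In particular $N=B_0$ acts on $H_t$.

By self-duality, the $N$-linear operators $H\to H_t$ are exactly the maps $h\mapsto\eta\otimes h$ with $\eta\in E(t)$. The $M$-linear operators $H\to H_t$ form the dual correspondence $E^\sigma(t)$. The duals have the associative product
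\[
X\cdot Y=(I_t\otimes X)Y,\qquad X\in E^\sigma(s),\ Y\in E^\sigma(t).
\]

The left and right annihilators of $E(t)$ in $M$ have the form $(I-y_t)M$ and $(I-z_t)M$, for central projections $y_t$ and $z_t$. Both projections decrease as $t$ increases. Thus $E$ is nondegenerate if and only if $y_t\uparrow I$ and $z_t\uparrow I$ as $t\downarrow0$.

A \emph{covariant representation} of $E$ on $H$ is a multiplicative family of completely contractive maps $T_t:E(t)\to B(H)$, with $T_0$ the inclusion of $M$. The formula $\tilde T_t(\eta\otimes h)=T_t(\eta)h$ defines a contraction $H_t\to H$, and $T$ is \emph{isometric} if these contractions are isometries. Equation (\ref{theta}) then defines a semigroup, not necessarily continuous. The operators $\xi_t=\tilde T_t^*\in E^\sigma(t)$ satisfy $\xi_s\cdot\xi_t=\xi_{s+t}$. A \emph{word} of length $t$ is a product
\[
b_n\cdot\xi_{s_n}\cdots b_1\cdot\xi_{s_1},
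\]
with \emph{letters} $b_i\in N$ and \emph{times} $s_i\geq0$ whose sum is $t$.

\begin{definition}
A covariant representation is \emph{minimal} if, for each $t$, the ranges of the words of length $t$ span $H_t$. We say that $E$ \emph{comes from} a quantum Markov semigroup $\Theta$ on $N$ if it has a minimal representation satisfying (\ref{theta}).
\end{definition}

This says precisely that $E$ is isomorphic to the product system attached to $\Theta$ in \cite{MS02}. The identity representation of that system is minimal by construction, and the converse is \cite[Theorem 3.9]{MS07}. Isometric representations are minimal, since $\xi_t$ is then onto.

We recall from \cite[Definitions 4.1 and 4.2]{MS07} that $E$ is a \emph{Borel family} when a \emph{defining sequence} of sections $f_n$ is given, with Borel inner products, whose values generate each $E(t)$ as a $W^*$-module. A section $f$ is Borel if every $\langle f_n(t),f(t)\rangle$ is. The total space $\mathcal E=\{(t,\eta):\eta\in E(t)\}$ has the Borel structure generated by the functions $t$ and $\langle f_n(t),\eta\rangle$.

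\begin{definition}
Such a structure is \emph{measurable} if the left action $M\times\mathcal E\to\mathcal E$ is Borel and if $t\mapsto\eta f(t)$ and $t\mapsto f(t)\eta$ are Borel for every fixed $\eta\in E(s)$ and every Borel section $f$. It is \emph{jointly measurable} if the multiplication $\mathcal E\times\mathcal E\to\mathcal E$ is Borel. A representation $T$ is \emph{measurable} if $t\mapsto T_t(f(t))$ is weakly Borel for every Borel section $f$.
\end{definition}

The sections $f_n(t)\otimes h$ make $\{H_t\}$ a Borel field, and $f$ is Borel if and only if $f(t)\otimes h$ is Borel for all $h\in H$. In a measurable product system the following hold.
\begin{enumerate}
\item[(B1)] For $\eta\in E(s)$ and a Borel section $k$ of $\{H_t\}$, the section $t\mapsto\eta\otimes k(t)$ is Borel.
\item[(B2)] For $\zeta\in H_r$ and a Borel section $f$ of $E$, the section $t\mapsto f(t)\otimes\zeta$ is Borel. Consequently $t\mapsto I_t\otimes X$ is Borel for every $M$-linear $X:H_r\to H_{r'}$.
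\end{enumerate}
It suffices to check these for $k(t)=f_n(t)\otimes h$ and for $\zeta=\eta\otimes h$, where they are the definition. The next lemma is the argument that precedes \cite[Theorem 4.5]{MS07}.

\begin{lemma}\label{effros}
Let $A\subseteq B(H)$ be a von Neumann algebra and let $\rho_t$ be a Borel field of unital normal representations of $A$ on a Borel field $\{H_t\}$. There are Borel fields of $A$-linear contractions $Y_n(t):H\to H_t$ whose ranges span $H_t$ for every $t$.
\end{lemma}

\begin{proof}
The algebras $\{a\oplus\rho_t(a):a\in A\}$ form a Borel field. By Effros's theorems \cite{E65}, so do their commutants, and there is a sequence of Borel sections weakly dense in the unit ball of each commutant. Take the corners of these sections that map $H$ to $H_t$. They suffice because $\rho_t$ is contained in a multiple of the identity representation.
\end{proof}

\begin{lemma}\label{crit}
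Let the product system $E$ be a Borel family in which $t\mapsto\pi_t(a)$ is Borel for each $a\in M$. Suppose that $(s,t)\mapsto f_n(s)\otimes k_m(t)$ is Borel for a defining sequence $f_n$ and a fundamental sequence $k_m$ of $\{H_t\}$. Then $E$ is jointly measurable.
\end{lemma}

\begin{proof}
The operators $\zeta\mapsto f_n(s)\otimes\zeta$ from $H_t$ to $H_{s+t}$ form a Borel field. Let $Y(t)\in E^\sigma(t)$ be Borel. The identity
\begin{equation}\label{swap}
\eta\otimes Y(t)h=(I_s\otimes Y(t))(\eta\otimes h),\qquad\eta\in E(s),
\end{equation}
with $\eta=f_n(s)$, shows that $I_s\otimes Y(t)$ is Borel in $(s,t)$. Hence (\ref{swap}) is Borel in $((s,\eta),t)\in\mathcal E\times[0,\infty)$. By Lemma \ref{effros}, the sections $Y(t)h$ include a fundamental sequence, so the operators $\zeta\mapsto\eta\otimes\zeta$ form a Borel field over this space. Applying them to $\eta'\otimes h$ shows that $\eta\eta'\otimes h$ is Borel on $\mathcal E\times\mathcal E$.
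\end{proof}

The existence of a measurable structure in the following proposition is \cite[Theorem 4.10]{MS07}. We give a direct proof, which uses no dilation.

\begin{proposition}\label{natural}
Suppose that $E$ comes from a quantum Markov semigroup $\Theta$, with minimal representation $T$. Then $E$ is nondegenerate, and it has exactly one measurable structure for which $T$ is measurable. This structure, which we call \emph{natural}, is jointly measurable.
\end{proposition}

\begin{proof}
Let $p$ be a central projection. If $pE(t)=0$ then $\Theta_t(I)p=0$, and if $E(t)p=0$ then $\Theta_t(p)=0$. Letting $t\to0$ proves nondegeneracy.

For $b\in N$ put $Z_\varepsilon=\xi_\varepsilon\cdot b-b\cdot\xi_\varepsilon$. Then
\[
Z_\varepsilon^*Z_\varepsilon=b^*\Theta_\varepsilon(I)b-b^*\Theta_\varepsilon(b)-\Theta_\varepsilon(b^*)b+\Theta_\varepsilon(b^*b)
\]
tends to $0$ ultraweakly, so $I_r\otimes Z_\varepsilon\to0$ strongly for each $r$. A word therefore changes little, in the strong topology, when one letter is moved to the left across a short factor $\xi_\varepsilon$. It follows that every $H_t$ is spanned by the values of countably many sections
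\begin{equation}\label{fund}
k_m(t)=X_m(t)h_m,\qquad X_m(t)=b\cdot\xi_{t-r}\cdot w\quad(t\geq r),
\end{equation}
with $X_m(t)=0$ for $t<r$. Here $w$ is a word of length $r$ with rational times, all letters lie in a countable strongly dense subset of the unit ball of $N$, and $h_m$ lies in a countable dense subset of $H$.

If $w$ and $w'$ are words of equal length with fixed letters, then $w^*w'$ is a Borel function of their times. Indeed,
\[
(X\cdot\xi_a)^*(Y\cdot\xi_a)=\Theta_a(X^*Y),\qquad (X\cdot b)^*(Y\cdot b')=b^*X^*Yb'.
\]
Take $a$ to be the smaller of the two rightmost times, and use induction on the number of letters. The map $(a,b)\mapsto\Theta_a(b)$ is separately continuous and hence Borel on bounded sets.

Thus the $k_m$ define a Borel structure on $\{H_t\}$ in which every word with fixed letters is a Borel function of its times. Applying the fields $I_t\otimes b$, $\pi_t(a)$ and $I_s\otimes X_m(t)$ to the sections (\ref{fund}) shows that these fields are Borel. Lemma \ref{effros}, applied to $N$, now gives a defining sequence $f_n$ for $E$ that induces this structure on $\{H_t\}$. By (\ref{swap}) and Lemma \ref{crit}, $E$ is jointly measurable. Since
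\[
\langle h',T_t(f(t))h\rangle=\langle\xi_th',f(t)\otimes h\rangle,
\]
the representation $T$ is measurable.

In any measurable structure for which $T$ is measurable, the last equation shows that $\xi_th$ is Borel. By (B1) and (B2), so is
\[
t\mapsto\eta\otimes(b\cdot\xi_{t-r})h=(I_r\otimes(b\cdot\xi_{t-r}))(\eta\otimes h),\qquad\eta\in E(r).
\]
Hence the $k_m$ are Borel, and the structure is the one just constructed.
\end{proof}

\section{The Regular Representation and its Semigroup}

Let $E$ be a measurable product system and put $K=\int^\oplus_{(0,\infty)}H_t\,dt$. For an interval $J$, let $K_J$ be the subspace of sections supported in $J$, and let $P_s$ be the projection onto $K_{(s,\infty)}$. By (B1), each $\eta\in E(s)$ defines an operator on $K$ by
\[
(V_s(\eta)k)(t)=\eta\otimes k(t-s)\quad(t>s),\qquad (V_s(\eta)k)(t)=0\quad(t\leq s).
\]
We call $V$ the \emph{regular representation}. It is multiplicative, and
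\[
V_s(\eta)^*V_s(\eta')=V_0(\langle\eta,\eta'\rangle).
\]
Since $E(s)$ is countably generated, $\tilde V_s$ maps $E(s)\otimes K_J$ onto $K_{s+J}$. The normal representation $V_0$ has kernel $(I-y)M$, where $y=\sup_{t>0}y_t$.

When $E$ is nondegenerate, $V$ is therefore an isometric covariant representation. We write $\mathcal R=V_0(M)'$ and
\[
\alpha_s(b)=\tilde V_s(I_s\otimes b)\tilde V_s^*,\qquad b\in\mathcal R.
\]
The operator $\alpha_s(b)$ is determined by the equations
\begin{equation}\label{alpha}
\alpha_s(b)V_s(\eta)=V_s(\eta)b,\qquad\alpha_s(b)=\alpha_s(b)P_s.
\end{equation}

Separate measurability controls the multiplication on horizontal and vertical lines of the $(s,t)$-quadrant. The following lemma extracts information about the lines $s+t=r$.

\begin{lemma}\label{anti}
Let $r>0$ and let $b(t)\in B_t$ be a bounded Borel field. Then $t\mapsto I_{r-t}\otimes b(t)$ is a Borel map from $(0,r)$ to $B_r$.
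\end{lemma}

\begin{proof}
We may assume $\|b(t)\|\leq1$. Put $j_t(x)=I_{r-t}\otimes x$ and $e(t)=\pi_t(z_{r-t})$. The field $e$ is Borel because $z_{r-t}$ is monotone in $t$. The equation
\[
\|j_t(x)(\eta\otimes\zeta)\|^2=\langle x\zeta,\pi_t(\langle\eta,\eta\rangle)x\zeta\rangle
\]
shows that $j_t$ has kernel $(I-e(t))B_t$. Hence $j_t$ maps the unit ball of $e(t)B_t$ homeomorphically, for the strong topologies, onto the unit ball $C_t$ of $j_t(B_t)$.

The sets $C_t$ increase with $t$, since $j_q(x)=j_t(I_{t-q}\otimes x)$ for $q<t$. They lie in the unit ball of $B_r$, which is a separable metric space in the strong topology. Choose a dense sequence $c_m$ in that ball. The monotone functions $t\mapsto\mathrm{dist}(c_m,C_t)$ are all continuous outside one countable set $\Delta$. For $t\notin\Delta$, the union of the $C_q$ with $q<t$ is therefore dense in $C_t$.

Enumerate the pairs $(q_i,x_i)$ in which $q_i\in(0,r)$ is rational and $x_i$ runs through a countable strongly dense subset of the unit ball of $B_{q_i}$. Set
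\[
a_i(t)=e(t)(I_{t-q_i}\otimes x_i)\quad(t>q_i),\qquad a_i(t)=0\quad(t\leq q_i).
\]
These fields are Borel by (B2). Each $t\mapsto j_t(a_i(t))$ is a step function, with values $0$ and $j_{q_i}(x_i)$. For $t\notin\Delta$, the $a_i(t)$ are strongly dense in the unit ball of $e(t)B_t$.

Fix a fundamental sequence $k_l$. For $t\notin\Delta$, let $i_m(t)$ be the least $i$ such that
\[
\|(a_i(t)-e(t)b(t))k_l(t)\|<1/m\qquad(l\leq m).
\]
The functions $i_m$ are Borel, and $j_t(b(t))=\lim_m j_t(a_{i_m(t)}(t))$ strongly. Since $\Delta$ is countable, the lemma follows.
\end{proof}

\begin{theorem}\label{auto}
If $E$ is a nondegenerate measurable product system, then $\alpha$ is an $E$-semigroup.
\end{theorem}

\begin{proof}
Let $\mathcal A$ be the $*$-algebra of all $b\in\mathcal R$ such that $\alpha_s(b)\to b$ $*$-strongly as $s\to0$. Say that $D\in\mathcal R$ has \emph{degree} $r\geq0$ if $D=P_rD$ and $(Dk)(t+r)=D(t)k(t)$ for a bounded Borel field of $M$-linear operators $D(t):H_t\to H_{t+r}$.

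\emph{Step 1: operators of degree $0$ lie in $\mathcal A$.} If $b$ has fibres $b(t)$, then by (\ref{alpha}) the operator $\alpha_s(b)$ has fibres $I_s\otimes b(t-s)$ for $t>s$. Let $s_n\to0$. For rational $r$, the function $c_r(t)=I_{r-t}\otimes b(t)$ is Borel by Lemma \ref{anti}. Translation is continuous in $L^2(\mathbb R;H_r)$. So, after passing to a subsequence, for almost every $t$ and all rational $r>t$,
\[
I_{r-t}\otimes\bigl(I_{s_n}\otimes b(t-s_n)-b(t)\bigr)=c_r(t-s_n)-c_r(t)\longrightarrow0
\]
strongly. By the first paragraph of the proof of Lemma \ref{anti}, this gives $I_{s_n}\otimes b(t-s_n)\to b(t)$ strongly on the range of $\pi_t(z_{r-t})$. These projections increase to $I$ as $r\downarrow t$, so the convergence holds on $H_t$. Dominated convergence gives $\alpha_{s_n}(b)\to b$ strongly. The original sequence was arbitrary and the same argument applies to $b^*$, so $b\in\mathcal A$.

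\emph{Step 2: operators of degree $r>0$ lie in $\mathcal A$.} For $X\in E^\sigma(r)$, let $R_X$ be the operator of degree $r$ with fibres $I_t\otimes X$, which exists by (B2). It commutes with every $V_s(\eta)$. Hence $\alpha_s(R_X)=R_XP_s$ by (\ref{alpha}), and $R_X\in\mathcal A$.

Since $\pi_r$ is contained in a multiple of the identity representation, there are $X_i\in E^\sigma(r)$ with $\sum_iX_iX_i^*=I$. Then $\sum_iR_{X_i}R_{X_i}^*=P_r$. Given $D$ of degree $r$, put
\[
G_m=D-\sum_{i\leq m}R_{X_i}(R_{X_i}^*D).
\]
Then $G_m\to0$ strongly. The operators $R_{X_i}^*D$ and $G_m^*G_m$ have degree $0$. So $D-G_m\in\mathcal A$ and $\|\alpha_s(G_m)k\|\to\|G_mk\|$, whence
\[
\limsup_{s\to0}\|\alpha_s(D)k-Dk\|\leq2\|G_mk\|.
\]
Thus $\alpha_s(D)\to D$ strongly, and $\alpha_s(D^*)\to D^*$ weakly. The latter convergence is strong because $DD^*$ has degree $0$.

\emph{Step 3: averaging over the degree.} A bounded Borel field $Y(t)\in E^\sigma(t)$ with bounded support defines an $M$-linear operator $Y:H\to K$ by $(Yh)(t)=Y(t)h$. Let $\mathcal J\subseteq\mathcal R$ be the linear span of the products $Y_1Y_2^*$. Since $Y_2^*bY_3\in N$ for $b\in\mathcal R$, the space $\mathcal J$ is a $*$-algebra with $\mathcal J\mathcal R\mathcal J\subseteq\mathcal J$. By Lemma \ref{effros}, with the fields cut down to bounded intervals, $\mathcal JK$ is total in $K$.

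Fix $Y_1$ and $Y_2$, extended by zero to negative times. For $r\in\mathbb R$, let $D_r$ have fibres $Y_1(t+r)Y_2(t)^*$. Either $D_r$ or its adjoint has degree $|r|$, so $D_r\in\mathcal A$. The $D_r$ are uniformly bounded and vanish for large $|r|$. Their definition does not involve the multiplication of $E$, and Fubini's theorem gives
\[
\langle k',Y_1Y_2^*k\rangle=\iint\langle Y_1(t+r)^*k'(t+r),Y_2(t)^*k(t)\rangle\,dt\,dr=\int\langle k',D_rk\rangle\,dr.
\]
The formula extends to all normal functionals. For $\omega\in\mathcal R_*$, dominated convergence now gives
\[
\omega(\alpha_s(Y_1Y_2^*))=\int\omega(\alpha_s(D_r))\,dr\longrightarrow\omega(Y_1Y_2^*).
\]
So $\alpha_s(x)\to x$ weakly for $x\in\mathcal J$. Applying this to $x^*x$ and $xx^*$ shows that $\mathcal J\subseteq\mathcal A$.

\emph{Step 4: conclusion.} For $b\in\mathcal R$ and $x,x'\in\mathcal J$,
\[
\langle\alpha_s(x)k,\alpha_s(b)\alpha_s(x')k'\rangle=\langle k,\alpha_s(x^*bx')k'\rangle\longrightarrow\langle xk,bx'k'\rangle.
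\]
Since $\alpha_s(x)k\to xk$ and $\mathcal JK$ is total, $\alpha_s(b)\to b$ ultraweakly. The predual semigroup is thus weakly continuous at $0$, and hence strongly continuous \cite[Section IX.1]{Y}.
\end{proof}

The theorem gives a criterion for continuity in which the hypothesis $\bigcap_{t>0}\ker\Theta_t=0$ of \cite[Theorem 4.12]{MS07} is replaced by a condition on the operators $\Theta_t(I)$ alone.

\begin{corollary}\label{cont}
Let $T$ be a measurable representation of a nondegenerate measurable product system. Then (\ref{theta}) is a quantum Markov semigroup if and only if no nonzero vector is annihilated by all $\Theta_t(I)$, $t>0$. In that case $t\mapsto T_t(f(t))$ is strongly continuous whenever $t\mapsto V_t(f(t))$ is.
\end{corollary}

\begin{proof}
Necessity is clear. For sufficiency, define a bounded $M$-linear operator $W:K\to H$ by $Wk=\int_0^\infty e^{-t}\tilde T_tk(t)\,dt$. Since $\Theta_t(I)$ decreases with $t$, the hypothesis says that $WW^*=\int_0^\infty e^{-2t}\Theta_t(I)\,dt$ is injective. So $W$ has dense range. A change of variable gives
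\begin{equation}\label{W}
T_s(\eta)W=e^sWV_s(\eta).
\end{equation}
Hence $\Theta_s(WbW^*)=e^{2s}W\alpha_s(b)W^*\to WbW^*$ for $b\in\mathcal R$.

The spectral projections $p_n$ of $WW^*$ for $[1/n,\infty)$ increase to $I$, and $p_nNp_n\subseteq W\mathcal RW^*$. Therefore
\[
\limsup_{s\to0}\|(I_s\otimes(I-p_n))\xi_sh\|^2\leq\|h\|^2-\lim_{s\to0}\langle h,\Theta_s(p_n)h\rangle=\|(I-p_n)h\|^2.
\]
For $a\in N$ this yields
\[
\limsup_{s\to0}|\langle h,\Theta_s(a-p_nap_n)h\rangle|\leq2\|a\|\,\|h\|\,\|(I-p_n)h\|.
\]
So $\Theta_s(a)\to a$ ultraweakly, and continuity follows as in Step 4. The last assertion follows from (\ref{W}), because $\|f(t)\|=\|V_t(f(t))\|$ is locally bounded by the uniform boundedness principle.
\end{proof}

\section{Continuous product systems}

We now pass from continuity of the semigroup to continuity of the product system. A function $g$ from a metric space to a $W^*$-module $\hat E$ over $M$ is \emph{strongly continuous} if $g(\cdot)\otimes h$ is norm continuous for each $h\in H$. This does not depend on the faithful normal representation of $M$. The next definition is Skeide's \cite[Section 12]{S16}, with separability added.

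\begin{definition}
A \emph{strongly continuous structure} on $E$ is a family of right module maps $i_t:E(t)\to\hat E$, preserving inner products, into one countably generated $W^*$-module, which satisfies the two conditions below. A section $f$ is called \emph{continuous} if $t\mapsto i_tf(t)$ is strongly continuous.
\begin{enumerate}
\item[(C1)] Every element of every $E(t)$ lies on a continuous section.
\item[(C2)] For continuous sections $f$ and $g$, the map $(s,t)\mapsto i_{s+t}(f(s)g(t))$ is strongly continuous.
\end{enumerate}
\end{definition}

\begin{lemma}\label{ctom}
If $E$ has a strongly continuous structure, then it is nondegenerate, and a suitable sequence of continuous sections defines a jointly measurable structure.
\end{lemma}

\begin{proof}
If $f$ is a continuous section and $a\in M$, then $fa$ is continuous, and so is $af$, by (C1) and (C2) with $s=0$. Taking $f(0)=I$ gives nondegeneracy.

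Let $h_m$ be dense in $H$. The map $f\mapsto(i_tf(t)\otimes h_m)_m$ embeds the continuous sections in the separable metrizable space $C([0,\infty),\hat E\otimes H)^{\mathbb N}$. By (C1), a dense sequence of continuous sections $f_n$ is a defining sequence. By (C2), Lemma \ref{crit} applies with the fundamental sequence $f_n(t)\otimes h_m$.
\end{proof}

In the other direction we need the following lemma, a stabilization result in the spirit of Dixmier--Douady and Kasparov. An extra summand in the representation makes up for the failure of $\alpha_t$ to be faithful.

\begin{lemma}\label{stab}
Let $\alpha$ be any $E$-semigroup on a von Neumann algebra $\mathcal R\subseteq B(K)$, and let $\mathcal R$ act on the first factor of $G=L^2(\mathcal R)\otimes\ell^2$. There is a $*$-strongly continuous family $u_t:K\to G$ such that
\[
u_t^*u_t=\alpha_t(I),\qquad u_t\alpha_t(b)=bu_t\quad(b\in\mathcal R).
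\]
\end{lemma}

\begin{proof}
Let $L=L^2(\mathbb T)$, with its usual basis $e_j$, $j\in\mathbb Z$, and define $Ce_j=2^{-|j|}e_j$. Choose a Hilbert--Schmidt operator $B:L\to K$ whose adjoint is injective and takes values in the functions supported on a half circle. The range of $C=C^*$ consists of real analytic functions, so $B^*k+Cg=0$ forces $k=0$ and $g=0$. Thus the vectors $Be_j\oplus Ce_j$ are total in $K\oplus L$.

Let $\Omega\in L^2(\mathcal R)$ be cyclic and separating. On $K\oplus(L^2(\mathcal R)\otimes L)$ put
\[
\rho_t(b)=\alpha_t(b)\oplus(b\otimes I),\qquad k_j=Be_j\oplus(\Omega\otimes Ce_j).
\]
The closed span of the $k_j$ is $K\oplus(\Omega\otimes L)$. So the vectors $\rho_t(b)k_j$ span the range of $\rho_t(I)$. Since $\sum\|k_j\|^2<\infty$, the formula
\[
\omega_t([b_{ij}])=\sum_{i,j}\langle k_i,\rho_t(b_{ij})k_j\rangle
\]
defines a positive normal functional on $\mathcal R\,\bar\otimes\,B(\ell^2)$, where $\ell^2=\ell^2(\mathbb Z)$. It is norm continuous in $t$, because the predual semigroup of $\alpha$ is strongly continuous and the finite truncations of $\omega_t$ converge uniformly in $t$.

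Each $\omega_t$ is faithful. Indeed, if $\omega_t(b^*b)=0$, then $\sum_jb_{ij}\Omega\otimes Ce_j=0$ for every $i$. For $x\in L^2(\mathcal R)$ the sequence $(\langle b_{ij}^*x,\Omega\rangle)_j$ is square summable, and $C$ is injective. So $b_{ij}\Omega=0$, and $b=0$.

The standard Hilbert space of $\mathcal R\,\bar\otimes\,B(\ell^2)$ is $\bigoplus_jG$. Let $\zeta(t)=(\zeta_j(t))_j$ be the vector in the positive cone that represents $\omega_t$. It is cyclic, since $\omega_t$ is faithful. It is continuous in $t$, by the inequality $\|\zeta(s)-\zeta(t)\|^2\leq\|\omega_s-\omega_t\|$ of \cite{H75}. The assignment
\[
w_t\rho_t(b)k_j=b\zeta_j(t)
\]
therefore defines a partial isometry with initial projection $\rho_t(I)$ and range $G$, which intertwines the two actions of $\mathcal R$.

Let $u_t=w_t|_K$. This family is strongly continuous, because $w_tk_j=\zeta_j(t)$ and $K$ lies in the closed span of the $k_j$. Finally, as $s\to t$,
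\[
w_s^*b\zeta_j(t)=\rho_s(b)k_j+w_s^*b(\zeta_j(t)-\zeta_j(s))\longrightarrow\rho_t(b)k_j=w_t^*b\zeta_j(t).
\]
The vectors $b\zeta_j(t)$ are total in $G$, so $w_t^*$ and $u_t^*$ are strongly continuous.
\end{proof}

\begin{proposition}\label{inter}
Let $V$ be any isometric representation of $E$ on a space $K$ whose semigroup $\alpha$ is an $E$-semigroup. Then $E$ has a strongly continuous structure whose continuous sections are exactly those $f$ for which $t\mapsto V_t(f(t))$ is strongly continuous.
\end{proposition}

\begin{proof}
Identify $M$ with $V_0(M)=\mathcal R'$. First observe that
\begin{equation}\label{intertwiners}
V_t(E(t))=\{x\in B(K):\alpha_t(b)x=xb\text{ for all }b\in\mathcal R\}.
\end{equation}
For if $x$ belongs to the right side, then $\tilde V_t^*x$ is $\mathcal R$-linear, so it has the form $k\mapsto\eta\otimes k$, and $x=\alpha_t(I)x=V_t(\eta)$. The other inclusion is immediate.

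Let $\hat E$ be the $W^*$-module of $\mathcal R$-linear operators $K\to G$, with inner product $x^*x'$, and put $i_t(\eta)=u_tV_t(\eta)$. These are module maps that preserve inner products, and $V_t(\eta)=u_t^*i_t(\eta)$. So the continuous sections are as described. For $\eta\in E(s)$, the strongly continuous function $t\mapsto u_t^*u_sV_s(\eta)$ takes its values in the spaces (\ref{intertwiners}) and equals $V_s(\eta)$ at $t=s$. This proves (C1). Condition (C2) holds because operator multiplication is jointly strongly continuous on bounded sets.
\end{proof}

Every $E$-semigroup arises in this way from its own intertwiner spaces. So Proposition \ref{inter} removes the faithfulness hypothesis from \cite[Theorem 1.3]{S23} when the Hilbert space is separable. We can now assemble the main theorem.

\begin{theorem}\label{main}
For a product system $E$ over a von Neumann algebra $M$ with separable predual, the following are equivalent.
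\begin{enumerate}
\item[(1)] For some faithful normal representation of $M$ on a separable space, $E$ comes from a quantum Markov semigroup on the commutant.
\item[(2)] $E$ is nondegenerate and has a measurable structure.
\item[(3)] $E$ is nondegenerate and has a jointly measurable structure.
\item[(4)] $E$ has a strongly continuous structure.
\item[(5)] For every faithful normal representation of $M$ on a separable space with properly infinite commutant, $E$ comes from an $E$-semigroup on that commutant.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{natural} gives (1)$\Rightarrow$(2). Theorem \ref{auto} and Proposition \ref{inter} give (2)$\Rightarrow$(4), and Lemma \ref{ctom} gives (4)$\Rightarrow$(3). The implications (3)$\Rightarrow$(2) and (5)$\Rightarrow$(1) are trivial.

Assume (2), and let $M\subseteq B(H)$ have properly infinite commutant. The amplification $V\otimes I$ of the regular representation on $K\otimes\ell^2$ is isometric, and its semigroup is the $E$-semigroup $\alpha\otimes\mathrm{id}$. Two faithful normal representations on separable spaces with properly infinite commutants are unitarily equivalent \cite[Section V.3]{Ta}. So $V\otimes I$ may be transported to $H$, which proves (5).
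\end{proof}

\begin{theorem}\label{qms}
Let $\Theta$ be any quantum Markov semigroup, with product system $E$ and minimal representation $T$. Then $E$ has a strongly continuous structure such that $t\mapsto T_t(f(t))$ is strongly continuous for every continuous section $f$. The continuous sections define the natural Borel structure.
\end{theorem}

\begin{proof}
Form the regular representation for the natural Borel structure. Theorem \ref{auto}, Proposition \ref{inter} and Corollary \ref{cont} give the first assertion. In particular, $T$ is measurable for the structure of Lemma \ref{ctom}. By Proposition \ref{natural}, that structure is the natural one.
\end{proof}

The unital case follows by winding the half line around a circle, a device due to Skeide \cite{S06}.

\begin{corollary}\label{unital}
Let $E$ satisfy the conditions of Theorem \ref{main} and let $N$ be properly infinite. Then $E$ comes from a unital quantum Markov semigroup on $N$ if and only if every $\pi_t$ is faithful. In that case it comes from an $E_0$-semigroup on $N$.
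\end{corollary}

\begin{proof}
If $\Theta$ is unital, then $\xi_t:H\to H_t$ is an $M$-linear isometry, so $\pi_t$ is faithful.

Suppose conversely that every $\pi_t$ is faithful. The algebra $B_1\supseteq I_1\otimes N$ is properly infinite, so there is an $M$-linear unitary $X:H\to H_1$. The isometry $R=R_X$ from the proof of Theorem \ref{auto} commutes with every $V_s(\eta)$ and maps $K_J$ onto $K_{J+1}$. On sections of bounded support, define $\Pi=\sum_{n\geq0}(I-P_1)R^{*n}$. It restricts to a unitary $\Pi_s:K_{(s,s+1)}\to K_{(0,1)}$ for each $s$.

We have $\Pi R=\Pi$, and $k-\Pi k$ is a finite sum of vectors of the form $(R^n-I)k'$. Hence $\Pi V_s(\eta)\Pi=\Pi V_s(\eta)$. It follows that $V'_s(\eta)=\Pi V_s(\eta)$ defines a representation on $K_{(0,1)}$, with $V'_0$ faithful and each $\tilde V'_s$ unitary. Its semigroup consists of the unital endomorphisms $b\mapsto\Pi_s\alpha_s(b)\Pi_s^*$. For $s<1$, we have $\Pi_s^*k=k$ on $K_{(s,1)}$, so this semigroup is continuous at $0$, and hence everywhere. Amplify and transport it to $H$ as before.
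\end{proof}

\begin{remark}\rm
The dual of a measurable product system is measurable \cite[Theorem 4.5]{MS07}, and duality interchanges $y_t$ and $z_t$. By Theorem \ref{main}, the dual of any product system with a strongly continuous structure therefore has one too.
\end{remark}

\begin{example}\rm
Measurability on one side is not enough in (2). Let $a:\mathbb R\to\mathbb R$ be additive and discontinuous. Give $E(t)=\mathbb C$ the product $(x,x')\mapsto e^{ia(s)t}xx'$ on $E(s)\times E(t)$. Left multiplications preserve the ordinary Borel sections. If there were a measurable structure, with a Borel section $f$ of unit vectors, then
\[
\langle f(t)f(s),f(s)f(t)\rangle=e^{i(a(s)t-a(t)s)}
\]
would be Borel in $t$ for each $s$. Then $a$ would be Borel, hence continuous.
\end{example}

\section{Semigroups on finite algebras}

We show next that proper infiniteness is exactly the right hypothesis in Theorem \ref{main}(5). Let $F$ be an \emph{Arveson system}, that is, a jointly measurable product system of nonzero separable Hilbert spaces. The self-dual modules $F(t)\otimes M$, with $M$ acting on the second factor from both sides, form a nondegenerate, jointly measurable product system $F\otimes M$.

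A nonzero vector of $F(t)$, $t>0$, is \emph{decomposable} if it is an elementary tensor in $F(s)\otimes F(t-s)$ for every $s\in(0,t)$. We use two known facts. An Arveson system that has a decomposable vector has a unit (\cite[Chapter 6]{Arv03}; see also \cite{L09}). There are Arveson systems without units \cite{P87}.

\begin{proposition}\label{finite}
Suppose that $N$ has a nonzero finite central summand. If $F\otimes M$ comes from a quantum Markov semigroup on $N$, then $F$ has a unit.
\end{proposition}

\begin{proof}
Let $T$ be the representation in (\ref{theta}). We do not assume that it is measurable for the Borel structure coming from $F$. The operators $S_t(x)=T_t(x\otimes I)$ commute with $M$, so they lie in $N$. For any orthonormal basis $e_i$ of $F(t)$,
\[
\Theta_t(b)=\sum_iS_t(e_i)bS_t(e_i)^*.
\]
After cutting by a central projection, we may assume that $N$ has a faithful normal tracial state $\tau$.

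Let $N$ act on $L^2(N,\tau)$ by left multiplication, let $p$ be the projection onto the trace vector $1$, and set
\[
\rho_t=\sum_iS_t(e_i)\,p\,S_t(e_i)^*.
\]
Since $\tau$ is a trace, $\mathrm{Tr}\,\rho_t=\tau(\Theta_t(I))\leq1$. We claim that
\begin{equation}\label{pure}
\mathrm{Tr}\,\rho_t^2\longrightarrow1\qquad(t\to0).
\end{equation}

To see this, define operators on $L^2(N,\tau)$ by $A_t(x\otimes\bar x')b=S_t(x)bS_t(x')^*$. The sum $\sum_{i,j}A_t(e_i\otimes\bar e_j)A_t(e_i\otimes\bar e_j)^*$ is the contraction $b\mapsto\Theta_t(I)b\Theta_t(I)$, which tends strongly to the identity as $t\to0$. So $A$ is a covariant representation of the Arveson system $F\otimes\bar F$, and it satisfies the condition in Corollary \ref{cont}.

Moreover, $A$ is measurable. Let $f$ and $g$ be Borel sections of $F$, let $b\in N$, and fix $r$. For $t<r$,
\[
S_t(f(t))\,\Theta_{r-t}(b)\,S_t(g(t))^*=\tilde S_r\bigl(|f(t)\rangle\langle g(t)|\otimes I_{F(r-t)}\otimes b\bigr)\tilde S_r^*.
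\]
This is Borel in $t$, because $F$ is jointly measurable. Taking $r=(\lfloor nt\rfloor+1)/n$ and letting $n\to\infty$ shows that $S_t(f(t))bS_t(g(t))^*$ is Borel.

By Corollary \ref{cont}, the semigroup $\Phi$ of $A$ on $B(L^2(N,\tau))$ is continuous. Now (\ref{pure}) follows from
\[
\langle1,\Phi_t(p)1\rangle=\sum_{i,j}|\tau(S_t(e_i)S_t(e_j)^*)|^2=\mathrm{Tr}\,\rho_t^2.
\]

By (\ref{pure}), we can fix $t>0$ so that, for $0\leq r\leq t$, the operator $\rho_r$ has a unit eigenvector $\psi_r$ with eigenvalue at least $2/3$. Then $\rho_r\leq1/3$ on $\psi_r^\perp$.

Take a partition $0=t_0<\dots<t_n=t$ and put $\phi_0=\psi_t$. Given $\phi_{l-1}$, the map $x\mapsto\langle\phi_{l-1},S(x)\psi_{t-t_l}\rangle$ is a bounded linear functional on $F(t_l-t_{l-1})$. Choose a unit vector $x_l$ such that this functional vanishes on $x_l^\perp$, and put $\phi_l=S(x_l)^*\phi_{l-1}$. Write $a_l=\langle\phi_l,\rho_{t-t_l}\phi_l\rangle$.

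Extend $x_l$ to an orthonormal basis by vectors $e_i$. Each $S(e_i)^*\phi_{l-1}$ is orthogonal to $\psi_{t-t_l}$, so
\begin{align*}
a_{l-1}&=a_l+\sum_i\langle S(e_i)^*\phi_{l-1},\rho_{t-t_l}S(e_i)^*\phi_{l-1}\rangle\\
&\leq a_l+\tfrac13\bigl(\|\phi_{l-1}\|^2-\|\phi_l\|^2\bigr).
\end{align*}
Summing over $l$ and using $\rho_0=p$, we obtain
\[
|\langle\psi_t,S_t(x_1\cdots x_n)1\rangle|^2=a_n\geq a_0-\tfrac13\geq\tfrac13.
\]

Direct the partitions by refinement, and let $x$ be a weak cluster point of the unit vectors $x_1\cdots x_n$. The last inequality shows that $x\neq0$. For each $s\in(0,t)$, these vectors are eventually elementary tensors in $F(s)\otimes F(t-s)$. The elementary tensors form a weakly closed set, being defined by the vanishing of $2\times2$ minors. So $x$ is decomposable, and $F$ has a unit.
\end{proof}

\begin{theorem}\label{range}
Let $N$ be a von Neumann algebra on a separable Hilbert space. Every nondegenerate measurable product system over $N'$ comes from a quantum Markov semigroup on $N$ if and only if $N$ is properly infinite.
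\end{theorem}

\begin{proof}
One direction is Theorem \ref{main}. For the other, apply Proposition \ref{finite} to an Arveson system without units.
\end{proof}

\section{Separate and joint measurability}

In Theorem \ref{main}, the passage from (2) to (3) may replace the given Borel structure by another one. We now determine whether this can be avoided.

\begin{proposition}
A measurable structure on a nondegenerate product system is the natural structure of some quantum Markov semigroup if and only if it is jointly measurable.
\end{proposition}

\begin{proof}
Natural structures are jointly measurable by Proposition \ref{natural}. Conversely, for a Borel section $f$ and $k,k'\in K$,
\begin{equation}\label{coef}
\langle k',V_s(f(s))k\rangle=\int_0^\infty\langle k'(s+t),f(s)\otimes k(t)\rangle\,dt.
\end{equation}
If the structure is jointly measurable, the integrand is Borel, so $V$ is measurable. The structure is then the natural one for the $E$-semigroup of Theorem \ref{auto}.
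\end{proof}

In general the integrand in (\ref{coef}) is only separately Borel, and this is where set theory enters. Consider the following statement.
\begin{enumerate}
\item[(ME)] For every countable family of subsets of $[0,1]$, Lebesgue measure has a countably additive extension that measures each member of the family.
\end{enumerate}
Carlson \cite{C84} proved that if ZFC is consistent, then so is ZFC together with (ME).

\begin{lemma}\label{fubini}
Assume (ME). If $g:[0,\infty)\times[0,1]\to\mathbb C$ is bounded and Borel in each variable separately, then $s\mapsto\int_0^1g(s,t)\,dt$ is Borel.
\end{lemma}

\begin{proof}
We may assume $0\leq g\leq1$. Put $Z=[0,\infty)\times[0,1]$. There are a coanalytic set $D\subseteq2^{\mathbb N}$ and two subsets $Q,Q'$ of $2^{\mathbb N}\times Z$, one analytic and one coanalytic, such that $Q_d=Q'_d$ for $d\in D$ and every Borel subset of $Z$ is such a section \cite[Theorem 35.5]{K}. For each $t$, choose $d(t)\in D$ with
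\[
Q_{d(t)}=\{(s,v)\in Z:v<g(s,t)\}.
\]

Use (ME) to extend Lebesgue measure so that all coordinates of $d(t)$ are measurable. Let $\mu$ be the image of the extension under $t\mapsto(t,d(t))$. This is a Borel probability measure on $[0,1]\times2^{\mathbb N}$ whose first marginal is Lebesgue measure, and every Borel set that misses the graph of $d(\cdot)$ is $\mu$-null. The coanalytic set $[0,1]\times D$ is $\mu$-measurable and contains that graph. So it contains a Borel set $\Lambda$ with $\mu(\Lambda)=1$.

On $\Lambda\times Z$, the relation $(s,v)\in Q_d$ is both analytic and coanalytic, hence Borel. So the Lebesgue measure $\tilde g(s,t,d)$ of $\{v:(s,v)\in Q_d\}$ is a Borel function on $[0,\infty)\times\Lambda$. For fixed $s$, the Borel functions $\tilde g(s,t,d)$ and $g(s,t)$ on $\Lambda$ agree at all points of the graph, and hence $\mu$-almost everywhere. Therefore
\[
\int_0^1g(s,t)\,dt=\int_\Lambda\tilde g(s,\cdot)\,d\mu,
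\]
and the right side is Borel in $s$.
\end{proof}

\begin{theorem}\label{indep}
\begin{enumerate}
\item[(1)] Under (ME), every measurable product system, degenerate or not, is jointly measurable.
\item[(2)] Under the continuum hypothesis, the trivial product system $E(t)=\mathbb C$ has a measurable structure that is not jointly measurable.
\end{enumerate}
Thus, if ZFC is consistent, it does not decide the question in \cite[Remark 4.3(3)]{MS07}.
\end{theorem}

\begin{proof}
(1) By (B1) and (B2), the integrand in (\ref{coef}) is separately Borel. To test the measurability of $V$, it suffices to take $f$ bounded and $k,k'$ bounded with bounded support. So Lemma \ref{fubini} shows that $s\mapsto V_s(f(s))$ is weakly Borel for every Borel section $f$. Consequently
\[
V_0\bigl(\langle f_l(s+t),f_m(s)f_n(t)\rangle\bigr)=V_{s+t}(f_l(s+t))^*\,V_s(f_m(s))\,V_t(f_n(t))
\]
is Borel in $(s,t)$. Since $V_0$ is faithful on $yM$, where $y=\sup_{t>0}y_t$, the map $(s,t)\mapsto f_m(s)f_n(t)y$ is Borel.

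Let $r>0$ and $X\in E^\sigma(r)$. Then $Xy=\pi_r(y)X=X$, so
\[
f_m(s)\otimes\bigl(f_n(t)\otimes Xh\bigr)=(I_{s+t}\otimes X)\bigl(f_m(s)f_n(t)y\otimes h\bigr).
\]
This is Borel in $(s,t)$ by (B2). The sections $t\mapsto f_n(t-r)\otimes Xh$, with $r>0$ rational and with value $0$ for $t<r$, together with the sections supported at $t=0$, include a fundamental sequence. So Lemma \ref{crit} applies.

(2) We use an almost invariant set of the kind constructed by Sierpi\'nski \cite{Si32}. Write $\mathbb R$ as the union of a strictly increasing chain of countable subgroups $\Gamma_\gamma$, $\gamma<\omega_1$. For $\Sigma\subseteq\omega_1$, put
\[
A_\Sigma=\bigcup_{\gamma\in\Sigma}(\Gamma_{\gamma+1}\setminus\Gamma_\gamma).
\]
Each $A_\Sigma$ is symmetric, and it differs from each of its translates by a countable set. There are $2^{\aleph_1}>2^{\aleph_0}$ such sets, so one of them, $A$, is not Borel.

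Let $f=-1$ on $A$ and $f=1$ elsewhere, and use the single section $f$ as a defining sequence. For fixed $s$, we have $f(t)f(s+t)=1$ for all but countably many $t$. So the structure is measurable. If it were jointly measurable, then $c(s,t)=f(s)f(t)f(s+t)$ would be Borel. Then $f(s)=\int_0^1c(s,t)\,dt$ would be Borel on $[0,\infty)$, contrary to the choice of $A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arv90} W. Arveson, \emph{Continuous analogues of Fock space IV: essential states}, Acta Math. \textbf{164} (1990), 265--300.

\bibitem{Arv99} W. Arveson, \emph{On the index and dilations of completely positive semigroups}, Internat. J. Math. \textbf{10} (1999), 791--823.

\bibitem{Arv03} W. Arveson, \emph{Noncommutative Dynamics and $E$-Semigroups}, Springer, New York, 2003.

\bibitem{BS00} B. V. R. Bhat and M. Skeide, \emph{Tensor product systems of Hilbert modules and dilations of completely positive semigroups}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{3} (2000), 519--575.

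\bibitem{C84} T. J. Carlson, \emph{Extending Lebesgue measure by infinitely many sets}, Pacific J. Math. \textbf{115} (1984), 33--45.

\bibitem{Dix} J. Dixmier, \emph{Von Neumann Algebras}, North-Holland, Amsterdam, 1981.

\bibitem{E65} E. G. Effros, \emph{The Borel space of von Neumann algebras on a separable Hilbert space}, Pacific J. Math. \textbf{15} (1965), 1153--1164.

\bibitem{FM10} H. Fujita and T. M\'atrai, \emph{On the difference property of Borel measurable functions}, Fund. Math. \textbf{208} (2010), 57--73.

\bibitem{H75} U. Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. \textbf{37} (1975), 271--283.

\bibitem{K} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{La80} M. Laczkovich, \emph{Functions with measurable differences}, Acta Math. Acad. Sci. Hungar. \textbf{35} (1980), 217--235.

\bibitem{L09} V. Liebscher, \emph{Random sets and invariants for (type II) continuous tensor product systems of Hilbert spaces}, Mem. Amer. Math. Soc. \textbf{199} (2009), no. 930.

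\bibitem{MS02} P. S. Muhly and B. Solel, \emph{Quantum Markov processes (correspondences and dilations)}, Internat. J. Math. \textbf{13} (2002), 863--906.

\bibitem{MS07} P. S. Muhly and B. Solel, \emph{Quantum Markov semigroups (product systems and subordination)}, Internat. J. Math. \textbf{18} (2007), 633--669; arXiv:math/0510653.

\bibitem{P87} R. T. Powers, \emph{A non-spatial continuous semigroup of $*$-endomorphisms of $\mathfrak B(\mathfrak H)$}, Publ. Res. Inst. Math. Sci. \textbf{23} (1987), 1053--1069.

\bibitem{Si32} W. Sierpi\'nski, \emph{Sur les translations des ensembles lin\'eaires}, Fund. Math. \textbf{19} (1932), 22--28.

\bibitem{S06} M. Skeide, \emph{A simple proof of the fundamental theorem about Arveson systems}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{9} (2006), 305--314.

\bibitem{S16} M. Skeide, \emph{Classification of $E_0$-semigroups by product systems}, Mem. Amer. Math. Soc. \textbf{240} (2016), no. 1137.

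\bibitem{S23} M. Skeide, \emph{Paired $E_0$-semigroups}, arXiv:2303.05249.

\bibitem{Su24} S. Sundar, \emph{Is every product system concrete?}, arXiv:2402.07607.

\bibitem{Ta} M. Takesaki, \emph{Theory of Operator Algebras I}, Springer, New York, 1979.

\bibitem{Y} K. Yosida, \emph{Functional Analysis}, sixth edition, Springer, Berlin, 1980.

\end{thebibliography}
\end{document}
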